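\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Generalized thermalization from a speed limit:\\ a short proof of Doyon's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doyon proved that a pseudolocal state of a quantum spin lattice relaxes to a generalized Gibbs ensemble, provided that clustering is uniform in time and that dynamical susceptibilities converge. We give a short proof of the full theorem. The key observation is that a path of uniformly clustering states is a pseudolocal flow exactly when it obeys a speed limit, an inequality in which no charges appear. This inequality survives time evolution and passes to limits. The argument also shows that the hypothesis on susceptibilities can be strictly weakened.
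\end{abstract}

\section{Introduction}

\paragraph{Previous results.}
Building on Prosen's pseudolocal charges \cite{P}, Doyon \cite{D} defined generalized Gibbs ensembles (GGEs) for infinite spin lattices. His main result, \cite[Theorem 6.6]{D}, says that they arise as long-time limits. It is Theorem~\ref{main} below.

I know of no proof other than the original one. Bu\v{c}a \cite{B} extends the framework to time-dependent ensembles and open systems, building on Doyon's correspondence between charges and densities. The papers \cite{D2,AD} develop the associated Hilbert spaces for stationary states. Jak\v{s}i\'c, Pillet and Szczepanek \cite{JPS} study a different description of long-time limits, as equilibrium states of interactions.

\paragraph{What is new.}
The original proof carries the charges of the initial state to infinite time. We take the limit of the states only, together with the inequality
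\[
 |\omega_v(A)-\omega_u(A)|\le M\int_u^v\|A\|_{\omega_s}\,ds ,
\]
where $\|A\|_\omega^2$ is the susceptibility of $A$. This inequality characterizes pseudolocal flows (Proposition~\ref{speed}), and the charges are recovered at the end as derivatives of the limiting states. Three parts of the original proof are removed or replaced.
\begin{enumerate}
\item The proof in \cite{D} uses left, right and two-sided charges, three Hilbert spaces with maps between them, and a recursive selection lemma (Lemmas 5.1, 5.6 and Theorems 5.2, 5.5, 5.7 there). A derivative of states is real on self-adjoint observables, so one real Hilbert space and one self-adjoint sequence suffice here.
\item The long proof of \cite[Theorem 6.3]{D} propagates clustering in time through two rounds of estimates with a logarithmic cutoff. We do not need to propagate clustering. One absolutely convergent double series is enough (Lemma~\ref{tail}).
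\item Conservation of the limiting charges needs no separate argument, because they are derivatives of stationary states.
\end{enumerate}
The whole proof is in Sections 3--5 and uses no result of \cite{D}. Apart from textbook analysis, its only input is the standard construction of the dynamics with its Lieb--Robinson estimate, which \cite{D} also takes from the literature. Section 6 records two improvements that follow at little cost.

\paragraph{Borrowed ideas.}
The susceptibility Hilbert space, the construction of a charge from slowly varying local densities, and the dominated convergence argument in Step 2 of Section 5 come from \cite{D}. Telescoping a time-evolved observable is standard, see \cite{NSY}. The speed limit is an extensive analogue of the Mandelstam--Tamm and Cram\'er--Rao inequalities. Recovering tangent vectors from a metric inequality is familiar from optimal transport \cite[Section 8.3]{AGS}.

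\section{Definitions and statements}

Let $|x|$ be the $\ell^1$ norm on $\mathbb Z^D$ and let $\Lambda_r=\{x:|x|\le r\}$. For a finite nonempty set $X$, let $\cO_X$ be the tensor product over $X$ of copies of a fixed matrix algebra. The local observables are $\cO=\bigcup_X\cO_X$. (As in \cite{D}, one may replace $\cO$ by a translation-invariant unital $*$-subalgebra. The proof is unchanged.) Translations are denoted by $\iota_x$ and the normalized trace by $\tr$.

A \emph{state} always means a translation-invariant state on the norm completion of $\cO$. Limits and continuity of states refer to the weak-$*$ topology, and can be tested on $\cO$. We write
\[
 \omega(A;B)=\omega(AB)-\omega(A)\omega(B).
\]

\paragraph{Dynamics.}
Fix $h=h^*\in\cO_Z$. Let $H$ be the formal sum $\sum_x\iota_xh$, and let $H_Y=\sum_{x:Z+x\subset Y}\iota_xh$. The limit $\tau_tA=\lim_{Y\uparrow\mathbb Z^D}e^{itH_Y}Ae^{-itH_Y}$ defines a group of automorphisms. It commutes with translations, preserves $\tr$, and satisfies $\frac{d}{dt}\tau_tA|_{t=0}=i[H,A]\in\cO$ for $A\in\cO$ \cite[Section 6.2.1]{BR}.

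We use the Lieb--Robinson bound \cite{LR} in the following form \cite[Theorem 2.2 and the last estimate in its proof]{NOS}. For each $t$ there is a constant $C_t$ such that, for all $X$, all $A\in\cO_X$ and all $n\ge0$,
\begin{equation}\label{LR}
 \|\tau_tA-A^{(n)}\|\le C_t|X|\,\|A\|\,e^{-n},
 \qquad A^{(n)}:=e^{itH_{X+\Lambda_n}}Ae^{-itH_{X+\Lambda_n}}\in\cO_{X+\Lambda_n}.
\end{equation}

The remaining definitions are those of \cite{D}.

\paragraph{Clustering.}
For $p>D$ and $\nu:\mathbb N\to(0,\infty)$, let $\cC(\nu,p)$ be the set of states satisfying
\begin{equation}\label{cl}
 |\omega(A;B)|\le\frac{\nu(\ell)\,\|A\|\,\|B\|}{(1+\dist(X,Y))^{p}}
 \qquad(A\in\cO_X,\ B\in\cO_Y,\ |X|,|Y|\le\ell).
\end{equation}
This set is closed. A family of states is \emph{uniformly clustering} if it lies in one $\cC(\nu,p)$. It is \emph{uniformly sizably $p$-clustering} if one can take $\nu(\ell)=c\ell^a$ with $c,a>0$. (In \cite{D} the decay is written $\dist^{-p}$ at positive distances, and sizes are $<\ell$. Since $|\omega(A;B)|\le2\|A\|\|B\|$, the notions are the same.)

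The \emph{susceptibility} is
\begin{equation}\label{form}
 \langle A,B\rangle_\omega=\frac12\sum_x\big(\omega(\iota_xA^*;B)+\omega(B;\iota_xA^*)\big),
 \qquad \|A\|_\omega^2=\langle A,A\rangle_\omega .
\end{equation}
Convergence and positivity are checked in Section 3.

\paragraph{Charges.}
Let $\omega$ be clustering. A sequence $Q_n\in\cO_{\Lambda_n}$, $n\ge1$, with $\omega(Q_n)=0$ is \emph{pseudolocal} if
\begin{itemize}
\item[(I)] $\omega(Q_n^*Q_n)=O(n^D)$;
\item[(II)] $\omega(Q_n^*A)$ converges for every $A\in\cO$;
\item[(III)] there is $k\in(0,1)$ such that, for every $A\in\cO$,
\[
 \max_{x,y\in\Lambda_{kn}}|\omega(Q_n^*\,\iota_xA)-\omega(Q_n^*\,\iota_yA)|\to0 .
\]
\end{itemize}
If both $(Q_n)$ and $(Q_n^*)$ are pseudolocal, the functional $P(A)=\lim_n\frac12\omega(Q_n^*A+AQ_n^*)$ is a (two-sided) \emph{pseudolocal charge} of $\omega$.

\paragraph{Flows and ensembles.}
A family $(\omega_s)_{s\in[0,1]}$ of clustering states is a \emph{pseudolocal flow}, with bound $M<\infty$, if there are pseudolocal charges $P_s$ of $\omega_s$ such that
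\begin{equation}\label{flow}
 |P_s(A)|\le M\|A\|_{\omega_s},\qquad
 \omega_v(A)-\omega_u(A)=\int_u^vP_s(A)\,ds
\end{equation}
for all $A\in\cO$, all $s$ and all $u<v$. The integrand is required to be Borel and integrable. The first condition is the uniform boundedness of the charges in \cite[Definition 5.4]{D}.

If $\omega_0=\tr$ and the flow is uniformly clustering, $\omega_1$ is a \emph{weak pseudolocal state}. It is a \emph{weak GGE} for $H$ if moreover, for almost every $s$,
\begin{equation}\label{cons}
 \omega_s([H,A])=0\quad\text{and}\quad P_s([H,A])=0\qquad\text{for all }A\in\cO .
\end{equation}
In both terms, ``weak'' is dropped if the flow is uniformly sizably $p$-clustering for some $p>D$.

\begin{theorem}[Doyon]\label{main}
Let $\omega$ be a pseudolocal state with flow $(\omega_s)$. Suppose that
\begin{itemize}
\item[(a)] the family $\{\omega_s\circ\tau_t:s\in[0,1],\ t\ge0\}$ is uniformly clustering;
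\item[(b)] for all $A,B\in\cO$ and almost every $s$, the limit $\lim_{t\to\infty}\langle\tau_tA,B\rangle_{\omega_s}$ exists in $\mathbb C$.
\end{itemize}
Then $\lim_{t\to\infty}\omega\circ\tau_t$ exists and is a weak GGE for $H$. If the family in (a) is uniformly sizably $p$-clustering for some $p>D$, the limit is a GGE.
\end{theorem}

Let $V$ be the real vector space of self-adjoint local observables. The proof rests on the following characterization.

\begin{proposition}[Speed limit]\label{speed}
A continuous path $(\rho_s)_{s\in[0,1]}$ in $\cC(\nu,p)$ is a pseudolocal flow with bound $M$ if and only if
\begin{equation}\label{S}\tag{S}
 |\rho_v(A)-\rho_u(A)|\le M\int_u^v\|A\|_{\rho_s}\,ds\qquad(A\in V,\ 0\le u<v\le1).
\end{equation}
If in addition every $\rho_s$ is $\tau$-invariant, the charges can be chosen so that the flow satisfies \eqref{cons} for every $s$.
\end{proposition}

\section{Two lemmas on the susceptibility}

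For self-adjoint $A,B$ put
\[
 \chi_\omega(A,B)=\sum_x\omega(\iota_xA;B),\qquad S_rA=\sum_{x\in\Lambda_r}\iota_xA ,
\]
so that $\langle A,B\rangle_\omega=\Re\chi_\omega(A,B)$. Let $\kappa=\sum_x(1+|x|)^{-p}<\infty$.

\begin{lemma}\label{basic}
(i) If $\omega\in\cC(\nu,p)$ and $A,B\in V$ are each supported on at most $\ell$ sites, then
\[
 \sum_x|\omega(\iota_xA;B)|\le\kappa\,\ell^2\nu(\ell)\,\|A\|\,\|B\| .
\]
The function $\omega\mapsto\langle A,A\rangle_\omega$ is bounded and continuous on $\cC(\nu,p)$.

(ii) On any real space of self-adjoint observables where the series $\chi_\omega$ converges absolutely,
\[
 \chi_\omega(A,B)=\lim_{r\to\infty}\frac{\omega(S_rA;S_rB)}{|\Lambda_r|},\qquad
 \chi_\omega(A,A)\ge0,\qquad |\chi_\omega(A,B)|\le\|A\|_\omega\|B\|_\omega .
\]
\end{lemma}

\begin{proof}
(i) Let $A\in\cO_X$ and $B\in\cO_Y$ with $|X|,|Y|\le\ell$. By \eqref{cl},
\[
 |\omega(\iota_xA;B)|\le\nu(\ell)\|A\|\|B\|\sum_{y\in X,\,z\in Y}(1+|x+y-z|)^{-p}.
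\]
Summing over $x$ gives the bound. The majorant does not depend on $\omega$, so the series converges uniformly on $\cC(\nu,p)$, and its sum is continuous.

(ii) The quotient equals $\sum_x\frac{|\Lambda_r\cap(\Lambda_r+x)|}{|\Lambda_r|}\,\omega(\iota_xA;B)$. The weights lie in $[0,1]$ and tend to $1$, which gives the limit. The two inequalities are then inherited from positivity and the Cauchy--Schwarz inequality for the state $\omega$.
\end{proof}

Let $\cH_\omega$ be the real Hilbert space obtained by completing $V$, modulo null vectors, in $\|\cdot\|_\omega$.

\begin{lemma}\label{tail}
Fix $t$, and let $\omega$ range over $\cC(c\ell^a,p)$. The series $\chi_\omega$ converges absolutely on $V+\tau_tV$. For $A\in V$ we have $\|\tau_tA-A^{(n)}\|_\omega\to0$ uniformly in $\omega$. Thus $\tau_tA$ defines a vector of $\cH_\omega$, and its inner products are given by \eqref{form}.
\end{lemma}

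\begin{proof}
Give a series $F=\sum_nF_n$ with $F_n=F_n^*\in\cO_{X_n}$ the weight $w(F)=\sum_n|X_n|^{a+2}\|F_n\|$. Let $G=\sum_nG_n$ be another such series, with $G_n\in\cO_{Y_n}$. If both weights are finite, apply Lemma~\ref{basic}(i) to each pair $F_m,G_n$ with $\ell=|X_m||Y_n|$ and sum. This gives
\[
 \sum_x|\omega(\iota_xF;G)|\le c\kappa\,w(F)\,w(G).
\]
By \eqref{LR}, the $n$th term of
\begin{equation}\label{tel}
 \tau_tA=A^{(0)}+\sum_{n\ge1}\big(A^{(n)}-A^{(n-1)}\big)
\end{equation}
has norm $O(e^{-n})$ and is supported on $O(n^D)$ sites. So this series has finite weight, and the weight of its tail $\tau_tA-A^{(n)}$ tends to zero.
\end{proof}

In \cite{D}, the vector $\tau_tA$ in hypothesis (b) is defined as a limit of other local approximants. These are also supported in $X+\Lambda_n$ and have exponentially small error. The proof above applies to them verbatim, so the two readings of (b) agree.

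\section{Proof of Proposition~\ref{speed}}

Clearly \eqref{flow} implies \eqref{S}. Assume \eqref{S}, and fix a countable linear basis $E_1,E_2,\dots$ of $V$.

\paragraph{Differentiate the path.}
By \eqref{S} and Lemma~\ref{basic}(i), each function $s\mapsto\rho_s(E_i)$ is Lipschitz. So all of them are differentiable on one Borel set $T\subset(0,1)$ of full measure. For $A\in\cO$ put
\[
 P_s(A)=\frac{d}{ds}\rho_s(A)\quad(s\in T),\qquad P_s(A)=0\quad(s\notin T).
\]
This is a Borel function of $s$. The integral identity in \eqref{flow} holds because a Lipschitz function is the integral of its derivative.

The integrand in \eqref{S} is continuous by Lemma~\ref{basic}(i). Dividing by $v-u$ and letting $v\downarrow u=s$ gives $|P_s(A)|\le M\|A\|_{\rho_s}$ on $V$. This bound extends to $\cO$, because $P_s$ is real on $V$ and $\|A+iB\|_{\rho_s}^2=\|A\|_{\rho_s}^2+\|B\|_{\rho_s}^2$ for $A,B\in V$.

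If every $\rho_s$ is $\tau$-invariant, then $\rho_s([H,A])$ vanishes identically in $s$, and hence so does $P_s([H,A])$. This is \eqref{cons}.

\paragraph{The derivative is a charge.}
Fix $s$ and write $\rho=\rho_s$, $P=P_s$. By the Riesz theorem, $P=\langle q,\cdot\rangle_\rho$ on $V$ for some $q\in\cH_\rho$ with $\|q\|_\rho\le M$. Choose $q_j\in V$ converging to $q$, with $\|q_j\|_\rho<M+1$. Scalars are null vectors, so we may assume $\rho(q_j)=0$.

By Lemma~\ref{basic}, there are $N_1<N_2<\cdots$ such that, for all $n\ge N_j$,
\[
 q_j\in\cO_{\Lambda_{n/2}},\qquad
 \rho\big((S_{n/2}q_j)^2\big)\le(M+1)^2|\Lambda_{n/2}|,\qquad
 \max_{i\le j}\sum_{|x|>n/4}|\rho(\iota_xq_j;E_i)|\le\frac1j .
\]
Put $Q_n=S_{n/2}q_j$ for $N_j\le n<N_{j+1}$, and $Q_n=0$ for $n<N_1$. Then $Q_n=Q_n^*\in\cO_{\Lambda_n}$, $\rho(Q_n)=0$, and (I) holds.

Let $N_j\le n<N_{j+1}$, $i\le j$ and $y\in\Lambda_{n/4}$. The number $\rho(Q_n\,\iota_yE_i)$ is the sum of $\rho(\iota_xq_j;E_i)$ over $x\in\Lambda_{n/2}-y$, and this set contains $\Lambda_{n/4}$. Therefore
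\[
 \max_{y\in\Lambda_{n/4}}\big|\rho(Q_n\,\iota_yE_i)-\chi_\rho(q_j,E_i)\big|\le\frac1j .
\]
As $n\to\infty$, also $j\to\infty$. The sequence $\chi_\rho(q_j,E_i)$ is Cauchy by Lemma~\ref{basic}(ii), and its real part tends to $P(E_i)$. Hence (II) and (III), with $k=1/4$, hold for each $E_i$, and
\[
 \tfrac12\rho(Q_nE_i+E_iQ_n)=\Re\rho(Q_nE_i)\to P(E_i).
\]
By linearity, (II), (III) and $\frac12\rho(Q_nA+AQ_n)\to P(A)$ hold for all $A\in\cO$. Since $Q_n=Q_n^*$, the functional $P$ is a pseudolocal charge of $\rho$. \qed

\section{Proof of Theorem~\ref{main}}

Let $P_s$ and $M$ be the charges and the bound of the given flow. By the Riesz theorem, $\Re P_s=\langle\xi_s,\cdot\rangle_{\omega_s}$ on $V$, where $\xi_s\in\cH_{\omega_s}$ and $\|\xi_s\|_{\omega_s}\le M$. By (a), the states $\omega_s^t:=\omega_s\circ\tau_t$ with $t\ge0$ lie in one set $\cC=\cC(\nu,p)$. Let $A\in V$ and put $K=\sup_{\rho\in\cC}\|A\|_\rho$, which is finite by Lemma~\ref{basic}(i).

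\paragraph{Step 1. Time evolution preserves the speed limit.}
Take the real part of the identity in \eqref{flow} for the observable $A^{(n)}$, and let $n\to\infty$. The states $\omega_s$ are uniformly sizably clustering, so by Lemma~\ref{tail} the integrands converge uniformly in $s$. Thus
\begin{equation}\label{ev}
 \omega_v^t(A)-\omega_u^t(A)=\int_u^v\langle\xi_s,\tau_tA\rangle_{\omega_s}\,ds .
\end{equation}
Since $\tau_t$ is an automorphism commuting with translations, comparing the series \eqref{form} term by term gives
\[
 \|\tau_tA\|_{\omega_s}=\|A\|_{\omega_s^t}\le K .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{St}
 |\omega_v^t(A)-\omega_u^t(A)|\le M\int_u^v\|A\|_{\omega_s^t}\,ds\le MK(v-u).
\end{equation}

\paragraph{Step 2. The states converge.}
Since $V$ has a countable basis, there is one null set of $s$ outside which the limit in (b) exists for all $B\in V$. Fix $s$ outside this set. The vectors $\tau_tA$ are bounded in $\cH_{\omega_s}$, and their inner products with a dense set of vectors converge as $t\to\infty$. So their inner products with $\xi_s$ converge too.

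Now take $u=0$ in \eqref{ev}, where $\omega_0^t=\tr$. The integrand is bounded by $MK$, so $\omega_v^t(A)$ converges for every $v$ by dominated convergence. As $A\in V$ was arbitrary,
\[
 \rho_s:=\lim_{t\to\infty}\omega_s^t
\]
exists for every $s\in[0,1]$.

\paragraph{Step 3. The speed limit passes to the limit.}
We have $\rho_0=\tr$, and $\rho_s\in\cC$ because $\cC$ is closed. By Lemma~\ref{basic}(i), $\|A\|_{\omega_s^t}\to\|A\|_{\rho_s}$. Dominated convergence in \eqref{St} shows that the path $(\rho_s)$ is continuous and satisfies \eqref{S}. Each $\rho_s$ is invariant, since $\rho_s\circ\tau_r=\lim_{t\to\infty}\omega_s^{t+r}=\rho_s$.

By Proposition~\ref{speed}, $\rho_1=\lim_{t\to\infty}\omega\circ\tau_t$ is a weak GGE. Its flow lies in the same set $\cC(\nu,p)$ as the family in (a), so it is a GGE when $\nu(\ell)=c\ell^a$. \qed

\section{Two improvements}

This section is not needed for Theorem~\ref{main}. Hypothesis (b) was used only in Step 2, to obtain convergence of the states. This gives the first improvement.

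\begin{corollary}\label{nob}
Let $\omega$ be a pseudolocal state with flow $(\omega_s)$, and assume only (a).
\begin{itemize}
\item[(i)] If $\omega_s\circ\tau_t$ converges as $t\to\infty$ for a dense set of $s\in[0,1]$, then all conclusions of Theorem~\ref{main} hold.
\item[(ii)] In any case, every limit point of $\omega\circ\tau_t$ as $t\to\infty$ is a weak pseudolocal state. It is pseudolocal if the clustering in (a) is sizable.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{St}, the functions $s\mapsto\omega_s^t(A)$ are Lipschitz uniformly in $t$. So convergence for a dense set of $s$ implies convergence for all $s$, and Step 3 gives (i).

For (ii), take a sequence of times along which $\omega\circ\tau_t$ converges. By the Arzel\`a--Ascoli theorem and a diagonal argument over the $E_i$, there is a subsequence along which $\omega_s^t$ converges for all $s$. Apply Step 3 along it, omitting the statement about invariance.
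\end{proof}

Under (a), the hypothesis in (i) follows from (b) by Step 2, and it is strictly weaker. For an example, take spins $\frac12$, let $\sigma^1,\sigma^3$ be Pauli matrices at the origin, and let $h=\sigma^3$. Let $\omega_s$ be the product state with one-site density matrix proportional to $e^{-s\sigma^3}$. Then $\frac d{ds}\omega_s=-\langle\sigma^3,\cdot\rangle_{\omega_s}$, so \eqref{S} holds with $M=1$. The states are stationary, so (a) and the hypothesis in (i) hold. But $\langle\tau_t\sigma^1,\sigma^1\rangle_{\omega_s}=\cos2t$, so (b) fails.

The second improvement concerns finite times. Doyon shows that pseudolocal states remain pseudolocal, with any clustering exponent smaller than the initial one \cite[Theorems 6.3 and 6.5]{D}. In fact no loss occurs.

\begin{corollary}
Given $t,c,a,p$, there is $c'$ such that $\omega\in\cC(c\ell^a,p)$ implies $\omega\circ\tau_t\in\cC(c'\ell^{a+2},p)$. Consequently, finite time evolution maps pseudolocal states to pseudolocal states, with the same exponent $p$ and the same bound $M$.
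\end{corollary}

\begin{proof}
Let $A\in\cO_X$ and $B\in\cO_Y$, with $|X|,|Y|\le\ell$ and $d=\dist(X,Y)$. Let $F_m$ and $G_n$ be the terms of the series \eqref{tel} for $\tau_tA$ and $\tau_tB$. By \eqref{LR},
\[
 \|F_m\|\le C\ell\|A\|e^{-m},\qquad \|G_n\|\le C\ell\|B\|e^{-n},
\]
where $C$ depends only on $C_t$. The sets $X+\Lambda_m$ and $Y+\Lambda_n$ have at most $\ell|\Lambda_{m+n}|$ sites each. Their distance $d'$ satisfies $d\le d'+m+n$, so $1+d\le(1+m+n)(1+d')$. By \eqref{cl},
\[
 |\omega(\tau_tA;\tau_tB)|\le\frac{cC^2\ell^{a+2}\|A\|\|B\|}{(1+d)^p}
 \sum_{m,n\ge0}|\Lambda_{m+n}|^a(1+m+n)^pe^{-m-n},
\]
and the sum is finite. For the second claim, apply Step 1 at the fixed time $t$ with $\cC=\cC(c'\ell^{a+2},p)$, and then Proposition~\ref{speed}.
\end{proof}

\end{document}
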